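# Modular Quantifiers with Automatic Predicates

Claude

*Autonomous unpublished manuscript*

## Abstract

Straubing's conjecture implies that first-order logic with modular quantifiers defines only regular languages with solvable syntactic monoids, whatever numerical predicates it is given. For arbitrary predicates this is equivalent to $ACC^0\neq NC^1$. Roy and Straubing proved it for addition. We prove it for Büchi arithmetic, and more generally for every family of predicates presented by finite word or tree automata, even with non-uniform advice. Thus $ACC^0$ differs from $NC^1$ when circuits are wired by finite automata. These logics also have the Crane Beach property.

The proof starts from the circuit-evaluation languages of two-variable logic with a between predicate. We show that modular quantifiers and automatic predicates together do not save a single level of alternation in defining them. Over binary notation, our lower bounds persist when the number of states grows more slowly than every iterated logarithm. Extending the main theorem to any one iterated logarithm would separate DLOGTIME-uniform $ACC^0$ from $NC^1$.

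## 1 Introduction

Let $(FO+MOD)[<]$ be first-order logic on finite words, enriched with quantifiers that count positions modulo an integer. Straubing, Thérien and Thomas [23] showed that it defines exactly the regular languages whose syntactic monoids contain only solvable groups. A *numerical predicate* is a relation on positions, such as $x+y=z$, that does not depend on the letters of the word. Can such predicates help to define any further regular language?

Straubing conjectured that they cannot [22]. For arbitrary predicates this is equivalent to the separation of the circuit classes $ACC^0$ and $NC^1$ [2]. For addition and multiplication it would give the same separation under DLOGTIME-uniformity [4]. Both problems are open. Roy and Straubing [18] settled the case of addition alone, and Krebs and Sreejith [15] extended their theorem to arbitrary monoid quantifiers.

We answer the question for all *automatic* families of predicates. The basic example is Büchi arithmetic, which contains every relation that a finite automaton can check on binary expansions. The proofs for addition move the relevant letters to a sparse set of positions, where the predicates reduce to the order. In Büchi arithmetic a sparse set can have the opposite effect: if the letters sit at the powers of two, every regular language becomes first-order definable.

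Our route goes through alternation depth. Krebs, Lodaya, Pandya and Straubing [13] introduced $FO^2[<,Bet]$, two-variable logic with predicates testing for a letter between two positions. They showed that it defines the language $T_m$ of true AND/OR trees of depth $m$, and deduced from Sipser's theorem [20] that its alternation depth is unbounded. No analogue of Sipser's theorem is known for $ACC^0$. We show nevertheless that, once a neutral letter is added, $T_m$ requires depth $m$ even with modular quantifiers and automatic predicates. A nonsolvable group can simulate the hard instances for every $m$, so no depth suffices for it.

| Numerical predicates | Regular languages in $FO+MOD$ | Reference |
|---|---|---|
| order | the solvable ones | [23] |
| order and addition | the solvable ones | [18, 15] |
| **any automatic family** | **the solvable ones** | Theorem 2 |
| **binary width below every iterated logarithm** | **the solvable ones** | Theorem 5(a) |
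| binary width $O(\log^{(j)}n)$, $j$ fixed | open; includes all those in uniform $ACC^0$ | Theorem 5(b) |

*Table 1. Earlier and new results.*

Section 2 defines the logics, Section 3 states the results, and Section 4 proves them.

The Crane Beach property was introduced by Barrington *et al.* [3]. It has also been established for monadic predicates [9] and, without modular quantifiers, for finite-degree predicates [7]. The latter proof uses two-party communication, as does ours. The two conjectures made in [13], on the algebraic characterization of $FO^2[<,Bet]$ and on its alternation depth over a fixed alphabet, were settled in [14] and [17].

Several of our ingredients are borrowed. Matz, Schweikardt and Thomas [16] separated alternation levels of monadic logic on grids by comparing towers of exponentials. Nested equality tests and the counters of Section 4.7 go back to Stockmeyer [21], and the simulation of gates by commutators is Barrington's [1]. The counting version of the subset construction is familiar from automatic structures [11, 12]. The case distinction in Section 4.6 is related to the polynomial/exponential dichotomy for set queries of Gallot, Lhote and Nguyễn [10]. The new step is to deal the digits of a position alternately to two players. A whole block of existential or modular quantifiers then costs only one exponential in the information the players must exchange. An ordered product in a nonsolvable group can cost a tower of any height.

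## 2 Basic Properties

### 2.1 Definition

Write $[n]=\{0,\dots,n-1\}$ for the positions of a word of length $n$. Logarithms are to base two, and $\log^{(j)}$ is the $j$-fold iterate. Put $\exp_0(y)=y$ and $\exp_{d+1}(y)=2^{\exp_d(y)}$. The empty word plays no role and is ignored.

A *family of predicates* $\mathcal N$ is a sequence of structures
$$\mathcal N_n=([n],<,R_1,\dots,R_p),\qquad n\ge1,$$
of the same finite signature, where $<$ is the usual order. The logic $(FO+MOD)[\mathcal N]$ has these relations, equality, and a predicate $a(x)$ for each letter $a$ of the alphabet $A$. Besides the usual connectives and quantifiers it allows
$$\exists^{r\bmod q}\bar x\;\chi,$$
which says that the number of tuples $\bar x$ satisfying $\chi$ is congruent to $r$ modulo $q$. Counting tuples adds no expressive power, since it can be done by nesting quantifiers on single variables.

Quantifier-free formulas have *depth* $0$. A formula has depth at most $d+1$ if it is a boolean combination of formulas $\chi$, $\exists\bar x\,\chi$ and $\exists^{r\bmod q}\bar x\,\chi$, where each $\chi$ has depth at most $d$. The tuples may have any length, and the moduli may differ. Without modular quantifiers, depth at most $d$ amounts to being a boolean combination of $\Sigma_d$ formulas, so this extends the alternation depth of [13].

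A letter $e$ is *neutral* for a language if inserting or deleting it never affects membership.

### 2.2 Automatic predicates

Trees are finite and labelled from a fixed finite alphabet, and each node has at most two ordered children.

We call $\mathcal N$ *automatic* if there are trees $\tau_n$, and injective codings of the elements of $[n]$ by sets of nodes of $\tau_n$, with the following property. The set of codes, the order and each $R_i$ are defined in $\tau_n$ by monadic second-order (MSO) formulas that do not depend on $n$.

This is a set interpretation in the sense of [8]. The trees act as advice: nothing is assumed about their size or computability. By [24], the formulas are interchangeable with deterministic bottom-up automata that read $\tau_n$ annotated with the arguments.

**Example.** Let $\tau_n$ be a path labelled with the binary digits of $n-1$, and code a position by the set of its nonzero digits. This presents Büchi arithmetic [6]. It has addition and the function $V_2(x)$, the largest power of two dividing $x$. It also has the bitwise operations and every 2-automatic sequence. Other bases and Fibonacci notation work in the same way. So do the initial segments of any word- or tree-automatic structure $(\mathbb N,<,R_1,\dots,R_p)$.

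**Example.** Let $\tau_n$ be an arbitrarily labelled path with $n$ nodes, and code positions by singletons. This presents any finite collection of monadic predicates.

All predicates of a family must use the same coding. The two examples cannot be merged, because addition and the set of squares together define multiplication.

We will use a standard closure property (see [11] for words).

**Proposition 1.** *MSO-definable relations on trees are closed under counting sets, or nodes, modulo $q$. Hence an automatic family remains automatic when we adjoin a relation defined from it in $FO+MOD$.*

Indeed, an automaton can record, for each state of a given deterministic automaton, the number modulo $q$ of annotations of the current subtree that lead to that state.

There is a circuit reading of these logics, in the spirit of [5]. Consider circuit families whose gates are named by tuples of positions, and whose wires, gate types and input connections are relations of $\mathcal N$. If the depth is constant and the gates are AND, OR, NOT and $\mathrm{MOD}_q$, then a sentence of $(FO+MOD)[\mathcal N]$ evaluates the circuits layer by layer. With the wiring of Büchi arithmetic, every regular language has circuits of bounded fan-in and logarithmic depth, obtained by multiplying along a balanced tree.

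## 3 Algebraic Characterization

### 3.1 Background on finite monoids

We write $M(L)$ for the syntactic monoid of $L$; see [22]. A finite monoid is *solvable* if every group contained in it is solvable. A group is *perfect* if it is generated by its commutators. Every nonsolvable finite group has a nontrivial perfect subgroup, the last term of its derived series.

The theorem of [23] says that $L$ is definable in $(FO+MOD)[<]$ if and only if $L$ is regular and $M(L)$ is solvable.

### 3.2 The main result

**Theorem 2.** *Let $\mathcal N$ be automatic. A regular language $L$ is definable in $(FO+MOD)[\mathcal N]$ if and only if $M(L)$ is solvable.*

In particular, definability is decidable and does not depend on $\mathcal N$. The word problem of $A_5$ separates $ACC^0$ from $NC^1$ under the uniformity of Büchi arithmetic.

For languages with a neutral letter, we need not assume regularity. This is the Crane Beach property.

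**Theorem 3.** *Let $\mathcal N$ be automatic. A language with a neutral letter that is definable in $(FO+MOD)[\mathcal N]$ is definable in $(FO+MOD)[<]$.*

**Example.** The set of words over $\{a,b,e\}$ with more $a$'s than $b$'s is not regular, so it is definable in none of these logics.

Both theorems concern the logic with all moduli. Straubing's conjecture has finer forms, which prescribe the moduli or omit the ordinary quantifiers. These are known for addition [18, 15], and we do not prove them for automatic predicates.

### 3.3 Alternation depth

Give the letters $0$ and $1$ *height* $0$, and give the gate symbols $\vee_1,\wedge_2,\vee_3,\dots$ the heights shown by their subscripts. Consider circuits in the shape of a tree, with root of height $m$, in which each gate of height $h$ has one or more children, all of height $h-1$. Following [13], let $T_m$ be the set of preorder listings of those circuits that evaluate to $1$. Let $\widehat T_m$ be obtained by allowing a new neutral letter $e$.

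The language $\widehat T_m$ is definable in $FO^2[<,Bet]$. A position $y$ is a child of a gate $x$ of height $h$ when $x<y$, the height of $y$ is $h-1$, and no letter of height at least $h$ lies between them. Evaluation therefore needs only two variables. The same is true of the syntactic conditions listed in Section 4.3.

**Theorem 4.** *Let $\mathcal N$ be automatic and $m\ge2$. The least depth of a sentence of $(FO+MOD)[\mathcal N]$ defining $\widehat T_m$ is exactly $m$. This depth is already attained in $FO[<]$.*

So the depth hierarchy of each of these logics is strict, and no level contains $FO^2[<,Bet]$.

### 3.4 Automata of growing size

Say that $\mathcal N$ has *binary width* $W(n)$ if each relation of $\mathcal N_n$ is decided by a deterministic automaton with $W(n)$ states. The automaton reads the binary expansions of the arguments in parallel, starting from the least significant digit. It may depend on $n$, and its transitions may depend on the digit place.

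**Theorem 5.**

(a) *Theorems 2 and 4 hold for every family of binary width $W(n)$, provided that for each $j$ we have $W(n)\le\log^{(j)}n$ for all large $n$.*

(b) *For each $j\ge1$ there is a family of binary width $O(\log^{(j)}n)$ over which $FO+MOD$ defines every language in DLOGTIME-uniform $ACC^0$.*

Part (a) covers, for example, width $\log^*n$. By part (b), proving Theorem 2 for width $O(\log^{(j)}n)$, for even one $j$, would separate DLOGTIME-uniform $ACC^0$ from $NC^1$. That problem remains open.

## 4 Proofs

### 4.1 Grids and rows

Let $X=X_1\times\dots\times X_k$ be a product of finite sets, and let $w\ge2$. An $r$-ary relation on $X$ is *$w$-decomposable* if there are maps $c_j:X_j^r\to[w]$, for $1\le j\le k$, whose values on the respective coordinates of the arguments determine whether the relation holds. We call these values *messages*. Equality is 2-decomposable.

Let $K\subseteq A^*$ have a neutral letter $e$, and let $\psi$ be a sentence. A *$(k,t,w)$-grid for $\psi$ and $K$* consists of:

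- a product $X=X_1\times\dots\times X_k$ with $[t]\subseteq X_j$ for each $j$;
- a $w$-decomposable subset of $X$ containing $[t]^k$, which serves as the universe;
- a $w$-decomposable interpretation of each numerical relation symbol of $\psi$.

These data must satisfy the following condition for every word $z$ of length $t^k$. Place the letters of $z$ on $[t]^k$ in lexicographic order, and place $e$ on all other elements. Then $\psi$ holds if and only if $z\in K$.

**Lemma 6.** *Let $\mathcal N$ be automatic, and let $K$ have a neutral letter and be defined over $\mathcal N$ by a sentence $\phi$ of depth $d$. There are a sentence $\psi$ of depth at most $d$ and a constant $w$ such that $\psi$ and $K$ have a $(k,t,w)$-grid for every $k\ge2$ and every power of two $t\ge2$.*

For Büchi arithmetic this is immediate. Take $\psi=\phi$ and $n=t^k$, and cut the binary expansions into $k$ equal blocks. The message of a block is the transformation it induces on the states of the automaton. We prove the general case in Section 4.6.

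The *rows* of a function $F$ of two arguments are the distinct functions $F(p,\cdot)$. We write a position of a word of length $t^{2m}$ in base $t$ as $i_1j_1\cdots i_mj_m$, and denote it by $(\mathbf i,\mathbf j)$. The *letter matrix* of a family of such words $z_{\alpha,\beta}$ is the function
$$\big((\alpha,\mathbf i),(\beta,\mathbf j)\big)\longmapsto z_{\alpha,\beta}(\mathbf i,\mathbf j).$$
Its *membership matrix* maps $(\alpha,\beta)$ to the truth value of $z_{\alpha,\beta}\in K$.

**Lemma 7.** *For every sentence $\psi$ of depth $d$ there is a constant $c$ with the following property. Suppose that $\psi$ and $K$ have a $(2m,t,w)$-grid, and that a family of words of length $t^{2m}$ has a letter matrix with at most $s$ rows. Then its membership matrix has at most $\exp_d((sw^m)^c)$ rows.*

*Proof.* Write $X=U\times V$, where $U$ collects the odd coordinates and $V$ the even ones. Relativize the quantifiers of $\psi$ to the universe, so that variables range over all of $X$. This does not change the depth.

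For a subformula $\chi$, let $F_\chi((\alpha,\bar u),(\beta,\bar v))\in\{0,1\}$ be its truth value when the grid carries $z_{\alpha,\beta}$ and the free variables are $(u_1,v_1),(u_2,v_2),\dots$. Let $\rho(\chi)$ be the number of rows of $F_\chi$. Dummy variables do not affect this number. Put $y=sw^m\ge2$.

A numerical atom has at most $w^m$ rows, since a row is determined by the messages of the odd coordinates. A letter atom has at most $s+1$ rows, the extra one coming from $u\notin[t]^m$. So $\rho\le y$ for all atoms. Negation preserves $\rho$, and $\rho(\chi\wedge\chi')\le\rho(\chi)\rho(\chi')$.

Now quantify a tuple of variables of $\chi$, with components $\bar u'$ and $\bar v'$. For a row $R$ of $F_\chi$, let $n_R(\alpha,\bar u)$ be the number of $\bar u'$ such that $(\alpha,\bar u,\bar u')$ has row $R$. The number of satisfying tuples is
$$\sum_R n_R(\alpha,\bar u)\sum_{\bar v'}R(\beta,\bar v,\bar v').$$
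To tell whether this is positive, all we need about $(\alpha,\bar u)$ is which $n_R$ are positive. To find its residue modulo $q$, all we need is the residues of the $n_R$. The quantified formula therefore has at most $2^{\rho(\chi)}$ or $q^{\rho(\chi)}$ rows, respectively.

Finally, $q^{\rho}\le(2^{\rho})^q$, and $\exp_h(x)^2\le\exp_h(x^2)$ for $x\ge2$. By induction, each subformula of depth $h$ has at most $\exp_h(y^c)$ rows, for a constant $c$ depending only on that subformula. ∎

### 4.2 Circuits that test equality

Fix $m\ge1$ and a power of two $S\ge8$. Let $E_0$ be a set of size $S$. For $h\ge1$ put
$$n_h=|E_{h-1}|/2,\qquad E_h=\{0,1\}^{n_h},$$
and identify $E_{h-1}$ with $[n_h]\times\{0,1\}$. Since $2^{2x}\ge4\cdot2^x$ for $x\ge2$, induction gives
$$|E_h|\ge4\exp_h(S/4).$$
The numbers $n_h$ are increasing powers of two. Let $N=n_m$.

For $\alpha\in E_h$, $1\le h\le m$ and $i\in[N]$, let $i'=i\bmod n_h$, and define two elements of $E_{h-1}$:
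$$\alpha\triangleleft i=(i',\alpha(i')),\qquad \alpha\triangleright i=(i',1-\alpha(i')).$$
Then
$$\alpha\ne\beta\iff\alpha\triangleleft i=\beta\triangleright j\ \text{ for some } i,j\in[N].\tag{1}$$

For $\alpha,\beta\in E_h$ we define a circuit $C_{\alpha,\beta}$. If $h=0$, it is the constant $1$ when $\alpha=\beta$ and the constant $0$ otherwise. If $h>0$, its root is an OR gate for odd $h$ and an AND gate for even $h$. The children of the root are the $N^2$ circuits $C_{\alpha\triangleleft i,\beta\triangleright j}$.

By (1), the circuit tests $\alpha=\beta$ when $h$ is even and $\alpha\ne\beta$ when $h$ is odd. Its value, as a function on $E_m\times E_m$, therefore has $|E_m|$ rows.

The leaves are far simpler. For $\alpha,\beta\in E_m$, the leaf with address $(i_1,j_1),\dots,(i_m,j_m)$ is $1$ exactly when
$$\alpha\triangleleft i_1\cdots\triangleleft i_m=\beta\triangleright j_1\cdots\triangleright j_m.\tag{2}$$
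The left side takes at most $S$ values.

Say that $K$ *encodes depth $m$* if there is a constant $b$ such that, for every $S$ as above, there are a power of two $t$ with $2\le t\le N^b$ and words $z_{\alpha,\beta}$ of length $t^{2m}$, for $\alpha,\beta\in E_m$, satisfying:

1. the letter matrix has at most $bS$ rows;
2. $z_{\alpha,\beta}\in K$ if and only if $C_{\alpha,\beta}$ evaluates to $1$.

**Lemma 8.** *If $K$ has a neutral letter and encodes depth $m$, then no sentence of depth less than $m$ defines $K$ over an automatic family.*

*Proof.* Suppose that $\psi$ has depth $d<m$, and that $\psi$ and $K$ have a $(2m,t,w)$-grid, where $t$ is the value belonging to $S$. Lemma 7 gives
$$\exp_m(S/4)\le|E_m|\le\exp_d\big((bSw^m)^c\big),$$
and hence
$$2^{S/4}\le(bSw^m)^c.\tag{3}$$
If $K$ were definable in depth less than $m$, Lemma 6 would supply such grids for all $S$, with $\psi$ and $w$ fixed. But then (3) fails for large $S$. ∎

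### 4.3 Proof of Theorem 4

For the lower bound, we show that $\widehat T_m$ encodes depth $m$. Take $t=2N$ and consider a position with digit pairs $(i_1,j_1),\dots,(i_m,j_m)$. Suppose that, for some $0\le h\le m$, the first $h$ pairs lie in $\{1,\dots,N\}^2$ and the others equal $(0,0)$. Give this position the label of the node of $C_{\alpha,\beta}$ with address
$$(i_1-1,j_1-1),\dots,(i_h-1,j_h-1).$$
Give all other positions the letter $e$.

Erasing $e$ leaves the preorder listing of $C_{\alpha,\beta}$, so condition 2 holds. The row of $(\alpha,\mathbf i)$ is determined by whether each $i_l$ is zero, between $1$ and $N$, or larger, together with the element of $E_0$ needed in (2) when the position is a leaf. There are thus at most $3^mS$ rows, and Lemma 8 applies.

For the upper bound it suffices to treat $T_m$, since quantifiers can be relativized to the letters other than $e$. A word lists a circuit of depth $m$ exactly when:

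- its first letter, and no other, has height $m$;
- each letter of height $h>0$ is immediately followed by a letter of height $h-1$.

These conditions have depth two.

Let $\mathrm{span}_h(x,y)$ say that $x$ has height $h$ and that $y$ is the last position of its subcircuit. That is, $x<y$, no position in $(x,y]$ has height at least $h$, and $y$ is either last or followed by a letter of height at least $h$. This is a $\Sigma_2$ formula.

Given the endpoints of a subcircuit of height one, a $\Sigma_1$ formula says that it contains a $1$. A subcircuit of height $h\ge2$ is evaluated by quantifying over the pairs inside it that satisfy $\mathrm{span}_{h-1}$, universally for even $h$ and existentially for odd $h$. By induction this gives a $\Pi_h$ or a $\Sigma_h$ formula, respectively. At the root no endpoints are needed, and we obtain a sentence of depth $m$. ∎

### 4.4 Proof of Theorem 2

Sufficiency is the theorem of [23]. For necessity we begin with groups. If $G$ is a finite group and $F\subseteq G$, let $K_F$ be the set of words over the alphabet $G$ whose product lies in $F$. The identity of $G$ is a neutral letter.

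**Lemma 9.** *If $G$ is perfect and $\emptyset\ne F\ne G$, then $K_F$ encodes depth $m$ for every $m$.*

*Proof.* Let $\Phi$ be the set of functions from $\{0,1\}$ to $G$, and let $g$ be the AND or the OR of $N$ bits. We claim that there are $t\le N^{O(1)}$, a map $\pi:[t]\to[N]$, and a map $(f,i)\mapsto f\cdot i$ from $\Phi\times[t]$ to $\Phi$, such that
$$f\big(g(x_0,\dots,x_{N-1})\big)=\prod_{i=0}^{t-1}(f\cdot i)(x_{\pi(i)})\tag{4}$$
for all $f\in\Phi$ and all inputs.

Call a product of this form a program. Every $\gamma\in G$ is a product of at most $|G|$ commutators, and for bits $x,x'$ we have
$$[\gamma_1^{x},\gamma_2^{x'}]=[\gamma_1,\gamma_2]^{x\wedge x'}.$$
By repeatedly halving the set of inputs, as in [1], we obtain for each $\gamma$ a program for $\gamma^{\mathrm{AND}(\bar x)}$ of length at most $(4|G|)^{\log N}$. The identity $f(x)=f(0)\,(f(0)^{-1}f(1))^x$ handles a general $f$, and De Morgan's law handles OR.

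To make $\pi$ independent of $f$, concatenate the programs for all members of $\Phi$. For a given $f$, replace the factors of the other programs by the identity. Further identity factors make $t$ a power of two, the same for AND and OR. This proves the claim.

Split each gate of $C_{\alpha,\beta}$ into two layers of fan-in $N$, the upper one choosing $i$ and the lower one choosing $j$. Pick $f_0\in\Phi$ with $f_0(1)\in F$ and $f_0(0)\notin F$. Expand $f_0$ of the value of the circuit by applying (4) at each of the $2m$ layers. The result is a word $z_{\alpha,\beta}$ of length $t^{2m}$ that satisfies condition 2. Its letter at $(\mathbf i,\mathbf j)$ is
$$(f_0\cdot i_1\cdot j_1\cdots i_m\cdot j_m)(x),$$
where $x$ is the value of the leaf with address $(\pi(i_1),\pi(j_1)),\dots,(\pi(i_m),\pi(j_m))$. Each layer uses the maps belonging to its own type of gate.

By (2), the row of $(\alpha,\mathbf i)$ is determined by the $m$ maps $f\mapsto f\cdot i_l$ and the element $\alpha\triangleleft\pi(i_1)\cdots\triangleleft\pi(i_m)$ of $E_0$. So there are at most $|\Phi|^{m|\Phi|}S$ rows. ∎

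By Lemma 8, such a language $K_F$ is not definable over any automatic family.

Now suppose that $L$ is defined by $\phi$ over $\mathcal N$ and that $M(L)$ is not solvable. Let $G$ be a nontrivial perfect group in $M(L)$, of order $o$. We reduce to the case just treated, along the lines of [2].

For each $g\in G$ choose a nonempty word $v_g$ with syntactic image $g$. The words
$$v_g^{o-1}v_h^{o-1}v_gv_h\quad\text{and}\quad v_g^ov_h^o$$
have equal length, and their images are $[g,h]$ and $1_G$. Since $G$ is perfect, each $g$ thus has nonempty words $y_g,y'_g$ of equal length with images $g$ and $1_G$. The words $u_g=y_g\prod_{h\ne g}y'_h$ all have the same length $\ell$, and $u_g$ has image $g$.

Distinct elements of a syntactic monoid are distinguished by some context. So there are words $p,p'$ for which $F=\{g:pu_gp'\in L\}$ is a nonempty proper subset of $G$. For $k\ge1$,
$$g_0\cdots g_{k-1}\in K_F\iff p\,u_{g_0}\cdots u_{g_{k-1}}\,p'\in L.$$

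The word on the right has length $n=|pp'|+k\ell$. Each of its positions is uniquely of the form $|p|+i\ell+a$, with $i\in[k]$ and $-|p|\le a<\ell+|p'|$, if we admit $a<0$ only for $i=0$ and $a\ge\ell$ only for $i=k-1$.

Let $\mathcal N'_k$ have a predicate for the admissibility of each offset $a$. For each relation of $\mathcal N_n$, including equality, and each tuple of offsets, give it also the induced relation on $[k]$. Code $i\in[k]$ by the code of $|p|+i\ell$ in $\tau_n$. The set of these positions and all the new relations are definable in $FO+MOD$ from $\mathcal N_n$. Hence $\mathcal N'$ is automatic, by Proposition 1.

The letter at $(i,a)$ is determined by $g_i$ and $a$. Splitting each quantifier of $\phi$ according to the offsets therefore gives a sentence defining $K_F$ over $\mathcal N'$. This is a contradiction. ∎

### 4.5 Proof of Theorem 3

Let $K$ be definable and have a neutral letter. Apply Lemma 6 with $k=2$. For words $\alpha,\beta$ of length $t-1$, put
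$$z_{\alpha,\beta}(i,j)=\begin{cases}\beta(j-1)&\text{if } i=0<j,\\ \alpha(i-1)&\text{if } j=0<i,\\ e&\text{otherwise.}\end{cases}$$
This is $\beta\alpha$ with neutral letters inserted, and the letter matrix has at most $|A|+1$ rows. By Lemma 7, the number of rows of the membership matrix is bounded independently of $t$.

Any finite set of words can be padded with $e$ to a common length $t-1$. It follows that there are only finitely many sets $\{\beta\in A^*:\beta\alpha\in K\}$, so $K$ is regular. Theorem 2 and [23] complete the proof. ∎

### 4.6 Proof of Lemma 6

Either the codes contain large boolean cubes, on which the order can be made lexicographic, or each code is described by boundedly many nodes. We first prove the fact about orders.

#### 4.6.1 Orders on cubes

**Lemma 10.** *For all $s$ and $h\ge2$ there is an $r$ with the following property. Let $\prec$ be a linear order on $\{0,1\}^r$ decided by an $s$-state deterministic automaton that reads its two arguments in parallel, with transitions that may depend on the coordinate. Then there are words $p,p'$ and pairs $u_i^0,u_i^1$ of distinct words of equal length, such that the words*
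$$p\,u_1^{b_1}\cdots u_h^{b_h}\,p'$$
*have length $r$, and $\prec$ orders them lexicographically by $(b_1,\dots,b_h)$ or by $(b_h,\dots,b_1)$.*

*Proof.* Colour each interval of coordinates by the four transformations of the state set $Q$ that arise when both arguments are constant on it. By Ramsey's theorem, for large $r$ there are $r'$ consecutive intervals of the same colour, with $r'$ as large as we wish.

Restrict to words that are constant on each of these intervals and zero elsewhere. We obtain an order on $\{0,1\}^{r'}$ in which the comparison of $x$ and $y$ depends only on $\mu(x,y)$. Here $\mu$ is a homomorphism from pairs of words of equal length to the transformation monoid of $Q$.

Choose distinct words $u,v$ of length $s^s$ with $\mu(u,u)=\mu(v,v)$. Choose $\omega$, depending only on $s$, so that all $\omega$-th powers in the monoid are idempotent. Put
$$\mathbf a=u^{3\omega^2},\qquad\mathbf b=(u^\omega v^\omega u^\omega)^\omega.$$
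Then $\mu(\mathbf a,\mathbf a)=\mu(\mathbf b,\mathbf b)$ is an idempotent $\varepsilon$. The elements $f=\mu(\mathbf a,\mathbf b)$ and $g=\mu(\mathbf b,\mathbf a)$ are idempotents, and multiplication by $\varepsilon$ on either side leaves them unchanged.

Take $r'\ge h|\mathbf a|$, and consider the words of $\{\mathbf a,\mathbf b\}^h$ followed by a fixed string of zeros, which we suppress. A pair of them that differ in one place has image $f$ or $g$. After possibly exchanging $\mathbf a$ and $\mathbf b$, we may assume that replacing one $\mathbf a$ by $\mathbf b$ always increases a word.

Some pair has image $fg$, and the same pair reversed has image $gf$. So one of these two elements signifies $\prec$.

If $fg$ does, then $x\mathbf a\mathbf b^i\prec x\mathbf b\mathbf a^i$ for every prefix $x$ and the appropriate $i$. By monotonicity, every word beginning with $x\mathbf a$ precedes every word beginning with $x\mathbf b$. This is the lexicographic order from the left.

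If $gf$ does, then $\mathbf b^i\mathbf ax\prec\mathbf a^i\mathbf bx$, which gives the lexicographic order from the right. ∎

We now identify positions with their codes. Let $\mathcal A$ be a deterministic automaton recognizing the codes. Write ${\downarrow}\nu$ for the set of nodes in the subtree rooted at $\nu$.

A *segment* is a set ${\downarrow}\nu\setminus{\downarrow}\nu'$, where $\nu'$ is a proper descendant of $\nu$. A strictly descending sequence $\nu_0,\dots,\nu_r$ determines $r$ *consecutive* segments. A *piece* is a segment or a subtree.

A piece is *flexible* for a position $x$ if $x$ can be changed inside it, and nowhere else, without changing the state of $\mathcal A$ at the top node of the piece. Any piece containing a flexible piece is flexible.

#### 4.6.2 Many flexible segments

Suppose that, for every $r$, some position of some $\mathcal N_n$ has $r$ consecutive flexible segments. Fix one change in each segment. These changes can be made independently, since the states at the ends of the segments stay the same. We obtain a set of positions indexed by $\{0,1\}^r$.

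The automaton for $<$, running up through the segments, satisfies the hypothesis of Lemma 10. Apply that lemma with $h=k\log t$, and divide the $h$ variable intervals into $k$ consecutive groups of size $\log t$. Cut $\tau_n$ between the groups into $k$ pieces, numbered from the most significant group.

Let $X_j$ be the power set of the $j$-th piece. Identify with $[t]$, in lexicographic order, the $t$ restrictions of our chosen positions to this piece. Then $[t]^k$ consists of positions of $\mathcal N_n$, and $<$ orders it lexicographically.

The universe and the relations of $\mathcal N_n$ are $w$-decomposable for a constant $w$. The message of a piece is the state transformation it induces in the relevant automaton, or the state it produces if it is the bottom piece.

Placing $z$ on $[t]^k$ and $e$ elsewhere gives $z$ with neutral letters inserted. So we have a grid for $\psi=\phi$.

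#### 4.6.3 Few flexible segments

Suppose instead that, for some fixed $r$, no position has $r$ consecutive flexible segments.

*Representing positions by tuples.* Given a position $x$, process the nodes from the bottom up, and *mark* $\nu$ if one of the following holds:

1. $\nu$ is the root;
2. $\nu$ has two children, and both of their subtrees contain marks;
3. neither 1 nor 2 holds, and the set $P_\nu$, obtained from ${\downarrow}\nu$ by deleting the subtrees of its marked proper descendants, is flexible for $x$.

Rule 2 closes the marks under least common ancestors. In case 3, therefore, $\nu$ has at most one highest marked proper descendant, and $P_\nu$ is a piece.

The marks form a tree with at most two children per node. The segment from a non-root mark to one of its children in this tree is flexible. For rule 3 this holds by definition. For rule 2, the segment contains the subtree of a lowest mark on the other side, and that subtree is flexible. Thus a chain of marks has at most $r+1$ nodes, and there are at most $\kappa=2^{r+1}$ marks.

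We claim that $x$ is determined by its set of marks, by which marks belong to $x$, and by the states of $\mathcal A$ at the marks and their children. The unmarked nodes are partitioned into the pieces $P_\nu$, where $\nu$ is an unmarked child of a mark. None of these pieces is flexible for $x$. If $x'$ has the same data, then substituting $x'$ for $x$ on $P_\nu$ preserves the state at $\nu$. Hence $x$ and $x'$ agree on $P_\nu$, which proves the claim.

So the number of positions with a given set of marks is bounded by a constant $\kappa'$. Represent $x$ by a pair $(\bar y,l)$. Here $\bar y$ lists its marks in preorder, with the last one repeated to reach length $\kappa$, and $l\in[\kappa']$ is the rank of $x$ among the positions having these marks.

Each position has exactly one representation. Flexibility is MSO-definable, and the set of marks is the unique set obeying rules 1–3. Thus, for each $l$, the relation "$(\bar y,l)$ represents $x$" is MSO-definable.

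*Moving the letters to nodes.* If $\nu$ is a mark of some position, let $\sigma(\nu)$ be the least such position. The partial map $\sigma$ is MSO-definable and at most $\kappa$-to-one. Moreover $n\le\kappa'|\mathrm{dom}\,\sigma|^\kappa$. As $n$ grows, there are therefore arbitrarily large sets $Z$ of nodes on which $\sigma$ is defined and injective.

Put letters of $A$ on the nodes of such a set $Z$, and $e$ on all other nodes. The *associated word* has length $n$. It carries the letter of $\nu$ at $\sigma(\nu)$ for $\nu\in Z$, and $e$ elsewhere.

Translate $\phi$ into a sentence $\psi$ whose variables range over nodes, as follows.

- Replace each quantifier over positions by a boolean combination, over the possible ranks, of quantifiers of the same kind over representing tuples. Counts are preserved because representations are unique.
- Take all MSO-definable relations among nodes needed for this, including the translations of the numerical atoms, as the numerical relations of $\psi$.
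- For $a\ne e$, replace $a(x)$ by $\bigvee_i\big(a(y_i)\wedge\sigma(y_i)=x\big)$, treating the second conjunct as another numerical relation. Replace $e(x)$ by the statement that $x$ carries no other letter.

Then $\psi$ has depth at most $d$, and it holds exactly when the associated word is in $K$. The same MSO formulas interpret its numerical relations in every tree. By Proposition 1, a deterministic tree automaton $\mathcal B$ decides $\psi$ on all trees carrying letters.

*Making the tree periodic.* Descend from the root, always choosing a child whose subtree contains the most nodes of $Z$. One step reduces their number from $c$ to at least $(c-1)/2$. For large $Z$, we thus find an arbitrarily long descending sequence $\nu_0,\nu_1,\dots$ with nodes
$$\zeta_i\in Z\cap({\downarrow}\nu_i\setminus{\downarrow}\nu_{i+1}).$$
Colour each pair $i<j$ with the following bounded information:

- whether $\sigma(\zeta_i)<\sigma(\zeta_j)$;
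- for each $a\in A$, the transformation of $\mathcal B$ induced by ${\downarrow}\nu_i\setminus{\downarrow}\nu_j$ when $\zeta_i$ carries $a$ and its other nodes carry $e$;
- for the automaton of each numerical relation of $\psi$, the transformation induced by this segment when it contains no argument.

Ramsey's theorem gives a homogeneous set of size $t^k+1$. This yields $t^k$ consecutive segments, each with a distinguished node $\zeta_i$, and $\sigma$ is monotone on these nodes. The transformations in the third item are idempotent, because the union of two adjacent segments has the same colour as each of them.

Replace every one of these segments by a copy of the first, with its distinguished node. Number the copies $0,\dots,t^k-1$ in the direction in which $\sigma$ increased. Place a word $z$ on the distinguished nodes in this order, and place $e$ elsewhere. By the second item, the replacement does not affect acceptance by $\mathcal B$. So $\psi$ holds in the new tree if and only if $z\in K$.

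*The grid.* Describe a node in one of the copies by its *name*, which is a node of the repeated segment, and its *index*, which is the number of the copy. A node above or below all the copies is its own name and has index $0$.

Write indices with $k$ digits in base $t$. Let $X_1$ hold the name and the first digit, and let $X_2,\dots,X_k$ hold the other digits. The copy of $[t]$ in $X_1$ is the one whose name is the distinguished node.

Because an argument-free copy acts idempotently, the truth of a numerical relation is determined by two kinds of data.

The first depends only on the names. It records whether each argument lies in the top part, the bottom part or a copy. It also records the effect of each of these parts on the automaton, for every subset of the arguments that can be placed in it. This is a bounded message from $X_1$.

The second records which indices are equal, smaller or consecutive, and which are $0$ or $t^k-1$. It is determined by the same facts about the digits in each coordinate, with $t-1$ in place of $t^k-1$. These are bounded messages too.

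The same data determine membership in the universe. We therefore have a $(k,t,w)$-grid with $w$ independent of $k$ and $t$. This proves Lemma 6. ∎

### 4.7 Proof of Theorem 5

(a) We may assume that $W$ is nondecreasing and at least $2$. Suppose that $K$ has a neutral letter, encodes depth $m$, and is defined in depth less than $m$. For $n=t^{2m}$, cutting binary expansions into $2m$ blocks gives a grid with $w=W(n)^{W(n)}$.

Since $t\le N^b$, there is a $j$ independent of $S$ with $n\le\exp_j(S)$. For large $S$ we then have $W(n)\le\log\log S$, and so $w\le S$. Inequality (3) becomes
$$2^{S/4}\le(bS^{m+1})^c,$$
which fails for large $S$. Thus Lemma 8 holds for these families, and Theorem 4 follows.

For Theorem 2 it remains to check the family $\mathcal N'$ of Section 4.4. The binary digits of $\ell i+|p|+a$ can be generated from those of $i$ with a bounded carry, and the final carry determines any remaining digits. So $\mathcal N'$ has binary width $O(W(|pp'|+k\ell))$, which satisfies the same hypothesis.

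(b) Let $\mathrm{BIT}(x,i)$ say that the $i$-th binary digit of $x$ is $1$. The logic $(FO+MOD)[<,\mathrm{BIT}]$ defines exactly DLOGTIME-uniform $ACC^0$ [4]. It therefore suffices to define BIT. We may assume that $n$ is large, since finitely many lengths can be treated separately.

Put $\lambda=\lceil\log^{(j+1)}n\rceil$. Adjoin to Büchi arithmetic the relation consisting of the quadruples
$$(2^a,2^{a+h},2^{a'},2^{a'+h})\quad\text{with } 0\le h\le\lambda.$$
Two counters recognize it in width $O(\lambda^2)$, which is $O(\log^{(j)}n)$.

Büchi arithmetic can say that $2^a$ occurs in the expansion of $x$. First-order quantification over positions thus gives MSO over the first $\lfloor\log n\rfloor$ digit places. The new relation says that two intervals of places have the same length, at most $\lambda$.

From any such formula we obtain one for an exponentially larger bound. Given two intervals, guess a division of each into one or more blocks of a common length $h\le\lambda$, followed by a remainder shorter than $h$. In each interval, guess a set of places that writes the $h$-bit numerals $0,1,2,\dots$ in the successive blocks. Equal offsets in different blocks can be recognized. We can therefore check that the numerals are correct, that the two last numerals agree, and that the remainders have equal length.

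Together with the original formula, this defines equality of length for exactly the lengths below $\lambda(2^\lambda+1)$. After $j$ repetitions the bound is at least $\log n$, so addition on digit places is definable.

The squares among the places are then definable too. A place is a square if it belongs to a set that begins with $0,1$ and whose successive gaps increase by two. On finite initial segments of $\mathbb N$, BIT is first-order definable from order, addition and the squares [19]. Hence BIT is definable on the places.

By comparing digits, we can now say that a position $i$ is the number of a given place. This defines $\mathrm{BIT}(x,i)$ on positions for $i<\lfloor\log n\rfloor$. The one possible remaining digit is $1$ exactly when $x\ge2^{\lfloor\log n\rfloor}$, and its number is obtained using successor. ∎
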